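\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{On the sharp Hardy--Sobolev inequality in the ball:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Adimurthi, Filippas and Tertikas on the
best constant of the Hardy--Sobolev inequality with a logarithmic weight. The
whole family of inequalities follows pointwise from one of its members, and that
member follows from the Sobolev inequality by a change of the radial variable.
\end{abstract}

\section{Introduction}

Let $n\ge3$ and let $B_1\subset\R^n$ be the unit ball. Hardy's inequality
\be\label{hardy}
\int_{B_1}|\nabla u|^2dx\ge\Big(\frac{n-2}{2}\Big)^2\int_{B_1}\frac{u^2}{|x|^2}\,dx,
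\qquad u\in H^1_0(B_1),
\ee
has an optimal constant but no extremal. Brezis and V\'azquez \cite{BV} showed
that an $L^2$ term can be added to its right hand side. It is natural to try to
add instead the critical term of the Sobolev inequality
\be\label{sob}
\int_{\R^n}|\nabla w|^2dy\ge S_n\|w\|_{L^p}^2,\qquad p=\frac{2n}{n-2},
\qquad w\in D^{1,2}(\R^n),
\ee
where $S_n=\pi n(n-2)\big(\Gamma(\frac n2)/\Gamma(n)\big)^{2/n}$ is the best
constant. This is possible at the price of a logarithm. We write throughout
\[
X_1(a,s)=\frac1{a-\ln s},\qquad q=\frac{2(n-1)}{n-2},\qquad
\gamma=\frac{2q}{p}=\frac{2(n-1)}{n},\qquad a_*=\frac1{n-2}.
\]
Filippas and Tertikas \cite{FT} proved that for $a>0$ and $u\in C_0^\infty(B_1)$,
\be\label{hs}
\int_{B_1}|\nabla u|^2dx\ge\Big(\frac{n-2}{2}\Big)^2\int_{B_1}\frac{u^2}{|x|^2}\,dx
+C_n(a)\Big(\int_{B_1}X_1^q(a,|x|)\,|u|^p\,dx\Big)^{2/p}.
\ee
The best constant was found by Adimurthi, Filippas and Tertikas \cite{AFT}.
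The purpose of this note is to give a simpler proof of their theorem.

\medskip\noindent{\bf Theorem A} {\em Let $n\ge3$. For $a>0$ the best constant in
\eqref{hs} is
\be\label{const}
C_n(a)=\min\Big\{a,\frac1{n-2}\Big\}^{\frac{2(n-1)}n}S_n .
\ee
Among radial functions the best constant is
\be\label{constrad}
C_{n,radial}(a)=(n-2)^{-\frac{2(n-1)}n}S_n\qquad\mbox{for every }a\ge0.
\ee
None of these constants is attained in $H^1_0(B_1)$.}

\medskip
The substitution $v=|x|^{\frac{n-2}2}u$ of \cite{BV} turns \eqref{hs} into
\be\label{ckn}
E(v)\ge C_n(a)\,\|v\|_a^2,
\ee
where
\[
E(v)=\int_{B_1}|x|^{2-n}|\nabla v|^2dx,\qquad
\|v\|_a=\Big(\int_{B_1}|x|^{-n}X_1^q(a,|x|)\,|v|^p\,dx\Big)^{1/p}.
\]
This is a limiting case of the Caffarelli--Kohn--Nirenberg inequalities
\cite{CKN}; see \cite{HK,SSS} for more general inequalities of this type. Let
$W$ be the completion of $C_0^\infty(B_1)$ in the norm $E^{1/2}$. The stronger
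form of the theorem of \cite{AFT} reads:

\medskip\noindent{\bf Theorem A$'$} {\em Let $n\ge3$. The best constant in
\eqref{ckn} is \eqref{const} for $a>0$, and among radial functions it is
\eqref{constrad} for $a\ge0$. For $a>0$ neither constant is attained in $W$.
For $a=0$ the radial minimizers in $W$ are exactly the functions
\be\label{ext}
v(x)=c\,\Big(\lambda+(-\ln|x|)^{-\frac2{n-2}}\Big)^{-\frac{n-2}2},
\qquad c\ne0,\ \lambda>0.
\ee}

\noindent
The minimizers \eqref{ext} are due to Zographopoulos \cite{Z}. They show that
the nonexistence in $W$ asserted in \cite{AFT} has to be read with $a>0$.

The proof in \cite{AFT} moves the problem to a half cylinder and splits into two
cases. For $a\ge a_*$ the quotient is compared with the Sobolev quotient, a
method extended in this range to other exponents and geometries by Barbatis and
Tertikas \cite{BT}. For $a<a_*$ it is compared with a
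Caffarelli--Kohn--Nirenberg quotient whose exponent is tuned to $a$, and a
theorem of Catrina and Wang \cite{CW} supplies the best constant of that
quotient and its nonattainment. Minimizers are excluded separately in each case.

Our observation is that the second comparison and the division into cases are
both unnecessary. Put $\kappa=\min\{a,a_*\}$. Since $a/\kappa\ge1$ and
$1/\kappa\ge n-2$, we have $(a-\ln r)/\kappa\ge1-(n-2)\ln r$, that is,
\be\label{key}
\kappa\,X_1(a,r)\le a_*X_1(a_*,r),\qquad a>0,\quad 0<r\le1 .
\ee
Hence the sharp inequality for the single value $a=a_*$ contains the sharp
inequality for every $a>0$, and the same goes for the absence of minimizers.
The only outside result needed is then \eqref{sob} with its cases of equality.
The change of variables that we use to reach \eqref{sob} is not new. It is, up
to a dilation, the composition of two substitutions of \cite{AFT}, and for
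radial functions and $a=0$ it appears in \cite{Z}.

The results of \cite{AFT} on general domains and on iterated logarithms follow
with little extra work, and we include them.

\medskip\noindent{\bf Theorem B} {\em Let $n\ge3$, $a>0$, let
$\Omega\subset\R^n$ be a bounded domain containing $0$, and let
$D=\sup_\Omega|x|$. If in \eqref{hs} we replace $B_1$ by $\Omega$ and
$X_1(a,|x|)$ by $X_1(a,|x|/D)$, the best constant is still \eqref{const}.}

\medskip
Next, fix $k\ge1$ and let $X_{i+1}(a,s)=X_1(a,X_i(a,s))$. We take any $a>0$ for
which $X_1(a,1),\dots,X_{k+1}(a,1)$ are finite and positive, and abbreviate
$X_i=X_i(a,|x|)$. The $k$--improved inequality of \cite{FT} states that for
$u\in C_0^\infty(B_1)$,
\be\label{hsk}
\int_{B_1}\big(|\nabla u|^2-V_ku^2\big)\,dx\ge
C_{n,k}(a)\Big(\int_{B_1}(X_1\cdots X_{k+1})^q|u|^p\,dx\Big)^{2/p},
\ee
where $V_k=\frac1{4|x|^2}\big((n-2)^2+\sum_{i=1}^kX_1^2\cdots X_i^2\big)$.

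\medskip\noindent{\bf Theorem C} {\em Let $n\ge3$ and
$b=\big(X_1(a,1)\cdots X_{k+1}(a,1)\big)^{-1}$. The best constant in \eqref{hsk}
is $C_{n,k}(a)=C_n(b)$. Among radial functions it is
$(n-2)^{-\frac{2(n-1)}n}S_n$.}

\section{The proofs}

Equality holds in \eqref{sob} exactly for
$w=c(\lambda+|y-y_0|^2)^{-\frac{n-2}2}$ with $c\in\R$, $\lambda>0$,
$y_0\in\R^n$; see \cite{A,T,L}. We use two standard consequences.
\begin{itemize}
\item[(i)] By translation and dilation, $S_n$ is also the best constant on
$C_0^\infty(U)$ for any nonempty open set $U$, and on the radial functions of
$C_0^\infty(B_R\setminus\{0\})$ for any $0<R\le\infty$.
\item[(ii)] Since the extremals vanish nowhere, $S_n$ is not attained in
$H^1_0(B_R)$ if $R<\infty$.
\end{itemize}

We shall compute with functions in $\D=C_0^\infty(B_1\setminus\{0\})$. This class
is dense in $W$ and in $H^1_0(B_1)$. Indeed, let $\eta$ be smooth, equal to $1$
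on $[0,1]$ and to $0$ on $[2,\infty)$, and let
$\eta_j(x)=\eta(-j^{-1}\ln|x|)$. Then $E(\eta_j)=O(1/j)$, so $\eta_jv\to v$ in
$W$ for $v\in C_0^\infty(B_1)$. The convergence also holds in $H^1_0(B_1)$
because $|x|^{2-n}\ge1$. Averaging over rotations gives the same density for
radial functions.

\medskip\noindent{\bf Proof of Theorem A$'$:}
Let $a\ge0$ and $v\in\D$. In polar coordinates $x=r\theta$, $y=\rho\theta$, we
define $w$ by
\be\label{change}
w(\rho\theta)=v(r\theta),\qquad \rho^{2-n}=(n-2)(a-\ln r).
\ee
This is a bijection of $\D$ onto $C_0^\infty(B_R\setminus\{0\})$, where
$R=(a_*/a)^{1/(n-2)}$, with $R=\infty$ if $a=0$. We have
\[
\frac{dr}r=\rho^{1-n}d\rho,\qquad rv_r=\rho^{n-1}w_\rho,\qquad
X_1^q(a,r)=(n-2)^q\rho^{2n-2}.
\]
Since $|x|^{-n}dx=r^{-1}dr\,d\theta$ and $dy=\rho^{n-1}d\rho\,d\theta$, it follows that
\be\label{id}
E(v)=\int_{B_R}\big(w_\rho^2+\rho^{2-2n}|\nabla_\theta w|^2\big)\,dy,
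\qquad a_*^\gamma\,\|v\|_a^2=\|w\|_{L^p}^2 .
\ee
The first integrand is to be compared with
$|\nabla w|^2=w_\rho^2+\rho^{-2}|\nabla_\theta w|^2$.

\smallskip
{\em The lower bound.} We apply \eqref{change} with the parameter $a_*$, so that
$R=1$ and $\rho^{2-2n}\ge\rho^{-2}$. By \eqref{id}, \eqref{sob} and \eqref{key},
for every $a>0$,
\be\label{chain}
E(v)\ \ge\ \int_{B_1}|\nabla w|^2dy\ \ge\ S_n\|w\|_{L^p}^2
\ =\ S_n\,a_*^\gamma\|v\|_{a_*}^2\ \ge\ S_n\,\kappa^\gamma\|v\|_a^2 .
\ee
Every term here is bounded by $E(v)$. By density, \eqref{chain} therefore holds
for all $v\in W$, with $w\in H^1_0(B_1)$. If $v\ne0$, then $w\ne0$ and the second
inequality is strict by (ii). Thus
\be\label{strict}
E(v)>\kappa^\gamma S_n\|v\|_a^2\qquad\mbox{for all }v\in W\setminus\{0\}.
\ee

\smallskip
{\em Radial functions.} We now apply \eqref{change} with the given $a\ge0$. For
radial $v$, \eqref{id} says that
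\[
E(v)=\int_{B_R}|\nabla w|^2dy,\qquad
\frac{E(v)}{\|v\|_a^2}=a_*^\gamma\,\frac{\int_{B_R}|\nabla w|^2dy}{\|w\|_{L^p}^2}.
\]
By density, $v\mapsto w$ maps the radial functions of $W$ isometrically onto
those of $H^1_0(B_R)$ if $a>0$, and onto those of $D^{1,2}(\R^n)$ if $a=0$, and
the identities persist. So (i) gives $C_{n,radial}(a)=a_*^\gamma S_n$. For $a>0$
there is no minimizer, by (ii). For $a=0$ the minimizers correspond to the radial
extremals of \eqref{sob}, and these give \eqref{ext}.

\smallskip
{\em The upper bound.} The radial case gives $C_n(a)\le a_*^\gamma S_n$. On the
other hand, if $v$ is supported in the shell $\{s<|x|<1\}$, then
\be\label{shell}
E(v)\le s^{2-n}\int|\nabla v|^2dx,\qquad
\|v\|_a^2\ge X_1^\gamma(a,s)\,\|v\|_{L^p}^2 .
\ee
By (i), $C_n(a)\le s^{2-n}(a-\ln s)^\gamma S_n$, and letting $s\to1$ we get
$C_n(a)\le a^\gamma S_n$. Hence $C_n(a)\le\kappa^\gamma S_n$. Together with
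\eqref{strict}, this proves \eqref{const} and shows that there is no minimizer.
\hfill$\Box$

\medskip\noindent{\bf Proof of Theorem A:}
The map $u\mapsto v=|x|^{\frac{n-2}2}u$ is a bijection of $\D$. Expanding the
square and using $\operatorname{div}(x/|x|^2)=(n-2)/|x|^2$, we find
\[
E(v)=\int_{B_1}\Big|\nabla u+\frac{n-2}2\,\frac{x}{|x|^2}\,u\Big|^2dx
=\int_{B_1}|\nabla u|^2dx-\Big(\frac{n-2}2\Big)^2\int_{B_1}\frac{u^2}{|x|^2}\,dx,
\]
while $\|v\|_a^p=\int_{B_1}X_1^q(a,|x|)|u|^pdx$. By density and \eqref{hardy},
the map extends to a bounded map $H^1_0(B_1)\to W$ satisfying the same
identities. Its range contains $\D$, so the best constants are those of
Theorem A$'$, and a minimizer $u\in H^1_0(B_1)$ yields a minimizer $v\in W$.
This leaves only the radial case with $a=0$ and $v$ as in \eqref{ext}. But such
a $v$ has a nonzero limit at the origin, so
$\int u^2|x|^{-2}dx=\int v^2|x|^{-n}dx=\infty$, contrary to \eqref{hardy}.
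\hfill$\Box$

\medskip\noindent{\bf Proof of Theorem B:}
After scaling we may assume $D=1$. Then $\Omega\subset B_1$, which gives the lower
bound. Both families of test functions used above can be placed in $\Omega$. By
(i), the radial ones may be supported in an arbitrarily small ball about $0$, and
those in \eqref{shell} may be supported in the nonempty open set
$\Omega\cap\{|x|>s\}$. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem C:}
All terms in \eqref{hsk} are continuous on $H^1_0(B_1)$, so we may take $u\in\D$.
By induction, each $X_i(r)=X_i(a,r)$ is positive and increasing on $(0,1]$, tends
to $0$ as $r\to0$, and satisfies $rX_i'=X_1\cdots X_{i-1}X_i^2$. Put
$P=X_1\cdots X_k$. Differentiating twice shows that
$\phi=r^{-\frac{n-2}2}P^{-1/2}$ solves $-\Delta\phi=V_k\phi$. As in \cite{FT},
the substitution $u=\phi v$ then turns the quotient of \eqref{hsk} into
\[
Q(v)=\frac{\int_{B_1}|x|^{2-n}P^{-1}|\nabla v|^2dx}
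{\big(\int_{B_1}|x|^{-n}PX_{k+1}^q|v|^p\,dx\big)^{2/p}} .
\]
Define $z\in\D$ by $z(\sigma\theta)=v(r\theta)$, where
$X_1(b,\sigma)=P(1)X_{k+1}(r)$. The map $r\mapsto\sigma$ is a diffeomorphism of
$(0,1)$ with $d\sigma/\sigma=(P(r)/P(1))\,dr/r$. Using $q-1=p/2$ and
$P(r)\le P(1)$, we obtain
\[
Q(v)=\frac1{\|z\|_b^2}\int_0^1\!\!\int_{S^{n-1}}
\Big(\sigma^2z_\sigma^2+\frac{P(1)^2}{P(r)^2}\,|\nabla_\theta z|^2\Big)
\,d\theta\,\frac{d\sigma}\sigma\ \ge\ \frac{E(z)}{\|z\|_b^2},
\]
with equality for radial functions. Theorem A$'$ now gives the radial constant,
and also $C_n(b)\le C_{n,k}(a)\le a_*^\gamma S_n$. Finally, estimating the weights
of $Q$ on the shell $\{s<|x|<1\}$ as in \eqref{shell}, and noting that
$1+2/p=\gamma$, we get
\[
C_{n,k}(a)\le s^{2-n}\big(P(s)X_{k+1}(s)\big)^{-\gamma}S_n\longrightarrow
b^\gamma S_n\qquad\mbox{as }s\to1 .
\]
Hence $C_{n,k}(a)=\min\{b,a_*\}^\gamma S_n=C_n(b)$. \hfill$\Box$

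\end{document}
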